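# A short proof of the Flandoli–Luo theorems on the Kolmogorov equation for the stochastic 2D Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flandoli and Luo studied the Kolmogorov equation of the 2D Euler equations with transport noise, in $L^2$ of the white noise measure. They proved existence, with a gradient estimate, when the noise has decay exponent $\gamma>2$. They also proved that a modified Galerkin scheme has only trivial limits when $\gamma=2$. We give short, self-contained proofs of both results. Existence follows from a constant-coefficient linear ODE and the finite intersection property. Triviality follows from the gradient estimate, because for $\gamma=2$ every function of finite energy is constant. The latter argument also covers the unmodified scheme.

## 1. Introduction

### 1.1 Setting

We follow [FL]. Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, $\mathbb Z_0^2=\mathbb Z^2\setminus\{0\}$ and $k^\perp=(k_2,-k_1)$. For $k\in\mathbb Z_0^2$, put $e_k=\sqrt2\cos(2\pi k\cdot x)$ if the first nonzero coordinate of $k$ is positive, and $e_k=\sqrt2\sin(2\pi k\cdot x)$ otherwise. Then $\nabla e_k=2\pi k\,e_{-k}$. The underlying equation is
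$$
d\omega+u(\omega)\cdot\nabla\omega\,dt+\sum_{k\in\mathbb Z^2_0}\sigma_k\cdot\nabla\omega\circ dW^k=0,
\qquad \sigma_k=\frac{k^\perp}{\sqrt2\,|k|^\gamma}\,e_k .
$$
The Biot–Savart operator $u$, normalised as in [FL], multiplies $e^{2\pi i p\cdot x}$ by $2\pi i\,p^\perp/|p|^2$.

Let $\mu$ be the law of zero-mean white noise on $\mathbb T^2$. Under $\mu$ the coordinates $\omega_l=\langle\omega,e_l\rangle$ are independent standard Gaussians. Let $H=L^2(\mu)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $\mathcal C\subset H$ be the algebra of cylinder functions: smooth functions of finitely many $\omega_l$ which have polynomial growth together with all their derivatives. Write $\partial_l=\partial/\partial\omega_l$ and $DF=\sum_l(\partial_lF)e_l$.

**The noise operators.** For $F\in\mathcal C$ put
$$
A_kF=\langle\sigma_k\cdot\nabla\omega,DF\rangle=-\sum_l\partial_lF\,\langle\omega,\sigma_k\cdot\nabla e_l\rangle\in\mathcal C. \tag{1}
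$$
For $G,\varphi\in H$, we say that $A_kG=\varphi$ in the distributional sense if $(\varphi,F)=-(G,A_kF)$ for all $F\in\mathcal C$. For $\rho,g_k\in L^2(0,T;H)$, we say that $A_k\rho=g_k$ if, for all $F\in\mathcal C$,
$$
\int_0^T\beta(t)\big[(g_{k,t},F)+(\rho_t,A_kF)\big]\,dt=0\qquad\text{for all }\beta\in C[0,T]. \tag{2}
$$
This is equivalent to $A_k\rho_t=g_{k,t}$ for a.e. $t$. Indeed, $\{(F,A_kF):F\in\mathcal C\}\subset H\times H$ is separable, so one null set of times serves for all $F$.

**Truncations and the drift.** Let $\Lambda_N=\{l\in\mathbb Z_0^2:|l_1|,|l_2|\le N\}$, and let $\Pi_N$ be the projection onto $E_N=\operatorname{span}\{e_l:l\in\Lambda_N\}$. We regard functions on $E_N$ as functions of $\omega$ through $\Pi_N$. Let $A_k^N$ and $B^N$ denote differentiation along the vector fields
$$
a^N_k(\xi)=\Pi_N(\sigma_k\cdot\nabla\xi),\qquad b^N(\xi)=\Pi_N(u(\xi)\cdot\nabla\xi),\qquad \xi\in E_N .
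$$
Fix $k$ and $F\in\mathcal C$. For large $N$, $F$ is a function on $E_N$, and $E_N$ contains the finitely many trigonometric polynomials $\sigma_k\cdot\nabla e_l$ occurring in (1). Hence
$$
A_k^NF=A_kF\qquad\text{for all large }N. \tag{3}
$$
As in [FL], the drift term $BF=\langle u(\omega)\cdot\nabla\omega,DF\rangle$ is defined as $\lim_NB^NF$. Lemma 1 shows that this limit exists in $H$.

### 1.2 The theorems

**Theorem A** ([FL, Theorem 1.1]). *Let $\rho_0\in H$ and $\gamma\ge2$. There is a measurable $\rho\in L^\infty(0,T;H)$ such that:*

*(i) $A_k\rho$ exists in the distributional sense for every $k\in\mathbb Z_0^2$;*

*(ii) $\sum_k\int_0^T\|A_k\rho_t\|^2dt\le\|\rho_0\|^2$;*

*(iii) if $\gamma>2$, then for all $F\in\mathcal C$ and all $\alpha\in C^1[0,T]$ with $\alpha(T)=0$,*
$$
\alpha(0)(\rho_0,F)+\int_0^T(\rho_t,\alpha'F-\alpha BF)\,dt-\frac12\sum_k\int_0^T\alpha\,(A_k\rho_t,A_kF)\,dt=0. \tag{4}
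$$

The second theorem concerns Galerkin approximations. Let $\Gamma_N\subset\mathbb Z_0^2$ be finite sets such that each $k$ lies in $\Gamma_N$ for all large $N$. A *Galerkin approximation* is a sequence of smooth solutions $\rho^N$ on $[0,T]\times E_N$ of
$$
\partial_t\rho^N=\frac12\sum_{k\in\Gamma_N}(A_k^N)^2\rho^N+B^N\rho^N,\qquad\text{with }\rho_0^N\to\rho_0\text{ in }H. \tag{5}
$$
In [FL], the original scheme has $\Gamma_N=\{|k|\le N\}$ and the *modified* scheme has $\Gamma_N=\{|k|\le N/3\}$. We use only equation (5), and not the way its solutions are constructed.

**Theorem B.** *Let $\gamma=2$. Every Galerkin approximation converges weakly-$*$ in $L^\infty(0,T;H)$ to the constant $\int\rho_0\,d\mu$.*

For the modified scheme this is [FL, Theorem 1.3], which says that every limit point satisfies $\rho_t=\int\rho_0\,d\mu$ for $t\in(0,T]$. Here, as there, a limit point is determined only up to a null set of times. Section 6 adds a statement valid at every fixed time.

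### 1.3 Previous work

The study of the Euler drift under $\mu$ goes back to Albeverio, Ribeiro de Faria and Høegh-Krohn [ARH] and to Albeverio and Cruzeiro [AC]. Using point vortices, Flandoli and Luo [FL0] solved the Kolmogorov equation for $\gamma>2$ and bounded continuous probability densities $\rho_0$, with $\|\rho_0\|_\infty^2$ on the right of (ii).

The simplest proofs I know of the two theorems of [FL] are the original ones.

- For Theorem A, they construct stochastic flows of diffeomorphisms on $E_N$, prove that these preserve the Gaussian measure, and use them to solve the degenerate parabolic equation (5). They then pass to the limit term by term. The drift is handled by a singular-kernel computation and hypercontractivity [FL, §§2, 3, 5].
- For triviality, they modify the scheme and split its diffusion operator into a divergent Ornstein–Uhlenbeck part and a renormalised series. A case analysis of fourth moments shows that the series converges [FL, §§4, 6].

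The later papers [FL2] and [FGL] treat related Kolmogorov equations, again by truncating the phase space.

### 1.4 What is new

First, we prove Theorem A without solving any stochastic equation or any approximating PDE. We project the *unknown* onto a finite-dimensional space of test functions and leave the operators untouched. The weak formulation then holds exactly for those test functions, so there are no error terms to estimate.

Second, we replace the renormalisation argument by the following fact, which involves neither the drift nor the scheme.

**Theorem C.** *Let $\gamma=2$ and $G\in H$. If every $A_kG$ exists in the distributional sense and $\sum_k\|A_kG\|^2<\infty$, then $G$ is constant.*

For cylinder functions this is contained in [FL, Proposition 3.5], and identity (8) below is essentially the computation made there. I have not seen the extension to all of $H$ before. It makes triviality a consequence of the gradient estimate, and shows that the scheme need not be modified.

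The remaining ingredients are classical. The projection is the Faedo–Galerkin method [L], and the use of the finite intersection property is familiar from the Minty–Browder theory of monotone operators. Reductions of Kolmogorov equations to ODEs have also been used numerically [DF]. The Fourier treatment of the drift is that of [ARH, AC], and radial cutoffs appear in [FGL].

No result of these papers is assumed. We use only weak compactness, Gaussian moment formulas and the Hermite basis of $H$.

## 2. Three facts about the operators

**Lemma 1.** *Let $F,G\in\mathcal C$.*

*(a) $B^NF$ converges in $H$.*

*(b) $(A_kF,G)=-(F,A_kG)$ and $(BF,G)=-(F,BG)$.*

*(c) $\|A_kF\|\le C_F|k|^{1-\gamma}$.*

*Proof.* (a) Let $z_p=\langle\omega,e^{-2\pi ip\cdot x}\rangle$. These variables are jointly Gaussian, with $\bar z_p=z_{-p}$ and $\int z_pz_q\,d\mu=\delta_{p,-q}$. Fix $l\ne0$. After symmetrising in $p$ and $q$, the $l$-th Fourier coefficient of $u(\Pi_N\omega)\cdot\nabla\Pi_N\omega$ is $-2\pi^2S^N_l$, where
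$$
S_l^N=\sum_{\substack{p,q\in\Lambda_N\\p+q=l}}c_{p,q}\,z_pz_q,\qquad
c_{p,q}=(p^\perp\!\cdot q)\Big(\frac1{|p|^2}-\frac1{|q|^2}\Big)=\frac{(p^\perp\!\cdot l)\,\big(l\cdot(q-p)\big)}{|p|^2|q|^2}.
$$
Thus $c_{p,q}=c_{q,p}$ and $|c_{p,q}|\le C_l|p|^{-2}$. For large $N$, $B^NF$ is a fixed finite linear combination of products $\partial_mF\cdot S_l^N$, so it suffices to treat one such product.

When $p+q=p'+q'=l$, Wick's formula gives $\int z_pz_q\overline{z_{p'}z_{q'}}\,d\mu=\delta_{p,p'}+\delta_{p,q'}$. For $M>N$, the difference $S_l^M-S_l^N$ involves only modes with $|p|,|q|>N-|l|$. It is therefore independent of $\partial_mF$ once $N$ is large, and
$$
\|\partial_mF\,(S_l^M-S_l^N)\|^2\le 2C_l^2\,\|\partial_mF\|^2\sum_{|p|>N-|l|}|p|^{-4}\longrightarrow0 .
$$

(b) For a smooth divergence-free field $v$ on $\mathbb T^2$, the operator $v\cdot\nabla$ is skew-symmetric in $L^2(\mathbb T^2)$. Hence $a_k^N(\xi)$ and $b^N(\xi)$ are orthogonal to $\xi$, so $A_k^N$ and $B^N$ annihilate radial functions. The same skew-symmetry gives
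$$
\operatorname{div}a_k^N=\sum_{l\in\Lambda_N}\langle\sigma_k\cdot\nabla e_l,e_l\rangle=0,
$$
$$
\operatorname{div}b^N(\xi)=\sum_{l\in\Lambda_N}\langle u(\xi)\cdot\nabla e_l+u(e_l)\cdot\nabla\xi,\,e_l\rangle=-\sum_{l\in\Lambda_N}\langle\xi,u(e_l)\cdot\nabla e_l\rangle=0 .
$$
The last equality holds because $u(e_l)$ is parallel to $l^\perp$ and $\nabla e_l$ is parallel to $l$. Since the Gaussian density on $E_N$ is radial, the divergence theorem yields
$$
\int A_k^N\Phi\,d\mu=\int B^N\Phi\,d\mu=0 \tag{6}
$$
for every $\Phi\in\mathcal C$ that is a function on $E_N$. Take $\Phi=FG$ and let $N\to\infty$, using (3) and (a).

(c) In (1), $\langle\omega,\sigma_k\cdot\nabla e_l\rangle$ is a centred Gaussian with standard deviation at most $2\pi|l|\,|k|^{1-\gamma}$, and $\partial_lF\in L^4(\mu)$. Apply Hölder's inequality. ∎

## 3. Proof of Theorem A

Let $\mathbf H=\ell^2(\mathbb Z_0^2;H)$, and suppose first that $\gamma>2$. By Lemma 1(c), $AF:=(A_kF)_k$ belongs to $\mathbf H$ for every $F\in\mathcal C$.

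Let $\mathcal K$ be the set of pairs $(\rho,g)\in L^2(0,T;H)\times L^2(0,T;\mathbf H)$ such that
$$
\|\rho_t\|\le\|\rho_0\|\ \text{ for a.e. }t,\qquad\int_0^T\|g_t\|_{\mathbf H}^2\,dt\le\|\rho_0\|^2 ,
$$
where $\rho_0$ is the given datum. This is a bounded, closed, convex subset of a Hilbert space, so it is weakly compact.

For $F\in\mathcal C$, let $\mathcal K_F$ consist of the pairs in $\mathcal K$ which satisfy, for this one $F$,

- identity (2) for all $k$, and
- identity (4), with $g_k$ in place of $A_k\rho$, for all admissible $\alpha$.

These are continuous affine conditions on $(\rho,g)$, so $\mathcal K_F$ is weakly closed. Any point of $\bigcap_F\mathcal K_F$ satisfies (i)–(iii), and its first component has a jointly measurable version because $L^2(0,T;H)=L^2(dt\otimes\mu)$. By compactness, it suffices to show that every finite intersection $\mathcal K_{F_1}\cap\dots\cap\mathcal K_{F_n}$ is nonempty.

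Let $V=\operatorname{span}\{F_1,\dots,F_n\}$, and let $r_0$ be the orthogonal projection of $\rho_0$ onto $V$. Define $r_t\in V$ by
$$
(\dot r_t,F)=-(r_t,BF)-\tfrac12(Ar_t,AF)_{\mathbf H}\qquad\text{for all }F\in V. \tag{7}
$$
In an orthonormal basis of $V$ this is a linear ODE with constant coefficients, so it has a global solution. Take $F=r_t$. Since $(r_t,Br_t)=0$ by Lemma 1(b), we obtain
$$
\|r_t\|^2+\int_0^t\|Ar_s\|_{\mathbf H}^2\,ds=\|r_0\|^2\le\|\rho_0\|^2 .
$$
Thus the pair $(r,Ar)$ lies in $\mathcal K$. It satisfies (2) by Lemma 1(b). It satisfies (4) for each $F\in V$: multiply (7) by $\alpha$, integrate by parts in time, and use $(r_0,F)=(\rho_0,F)$. So it lies in every $\mathcal K_{F_j}$, which proves the theorem for $\gamma>2$.

For $\gamma=2$ only (i) and (ii) are asserted, and the constant $\int\rho_0\,d\mu$ satisfies them by Lemma 1(b). By Theorem B, this is exactly the function that the construction in [FL] produces. ∎

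## 4. Proof of Theorem C

Let $\mathrm{He}_n$ be the Hermite polynomials of the standard Gaussian. The products $h=\prod_l\mathrm{He}_{n_l}(\omega_l)$, with finitely many $n_l\neq0$, form an orthogonal basis of $H$. They satisfy $(\omega_l\partial_l-\partial_l^2)h=n_lh$, so $(\partial_lh,\partial_lP)=n_l(h,P)$ for all $P\in\mathcal C$. Fix a nonconstant such $h$. We must show that $(G,h)=0$.

Put $\theta_k=k^\perp/|k|$ and $\hat A_k=|k|A_k$. Since $\gamma=2$, formula (1) becomes
$$
\hat A_kF=-\sum_l\partial_lF\,X_{k,l},\qquad X_{k,l}=\sqrt2\,\pi\,(\theta_k\cdot l)\,\langle\omega,e_ke_{-l}\rangle .
$$
Define
$$
\lambda_k=2\pi^2\sum_ln_l(\theta_k\cdot l)^2,\qquad R_k=\hat A_k^2h+\lambda_kh .
$$

**Step 1: $\hat A_kh$ and $R_k$ are bounded in $H$.** The first claim is Lemma 1(c). For the second, $\theta_k\cdot\nabla e_k=0$ gives
$$
\hat A_k^2h=\sum_{l,m}\partial_l\partial_mh\,X_{k,l}X_{k,m}-2\pi^2\sum_l(\theta_k\cdot l)^2\,\partial_lh\,\langle\omega,e_k^2e_l\rangle .
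$$
The sums are finite, and the Gaussian factors have variances bounded uniformly in $k$. Hölder's inequality gives the bound.

**Step 2: $R_k\to0$ weakly in $H$ as $|k|\to\infty$.** Suppose that $h$ and $P\in\mathcal C$ depend only on the $\omega_l$ with $|l|\le M$, and let $|k|>2M$. For $|l|\le M$, the frequencies $\pm k\pm l$ of $e_ke_{-l}$ have modulus greater than $M$. So the family $(X_{k,l})_{|l|\le M}$ is independent of $(\omega_l)_{|l|\le M}$.

Moreover $e_k^2=1\pm\cos(4\pi k\cdot x)$, so $\int_{\mathbb T^2}e_k^2e_{-l}e_{-m}\,dx=\delta_{l,m}$ for $|l|,|m|\le M$. Hence $(X_{k,l},X_{k,m})=2\pi^2(\theta_k\cdot l)^2\delta_{l,m}$, and
$$
(\hat A_kh,\hat A_kP)=2\pi^2\sum_l(\theta_k\cdot l)^2(\partial_lh,\partial_lP)=\lambda_k(h,P). \tag{8}
$$
By Lemma 1(b), this says that
$$
(R_k,P)=0\qquad\text{whenever }|k|>2M. \tag{9}
$$
Since $\mathcal C$ is dense in $H$ and the $R_k$ are bounded, the claim follows.

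**Step 3: conclusion.** As $\hat A_kh\in\mathcal C$, the definition of $A_kG$ gives $(G,\hat A_k^2h)=-|k|\,(A_kG,\hat A_kh)$. By Steps 1 and 2,
$$
\lambda_k\,|(G,h)|\le C\,|k|\,\|A_kG\|+o(1)\qquad(|k|\to\infty).
$$
Add this inequality for $k$ and for $k^\perp$. The vectors $\theta_k$ and $\theta_{k^\perp}$ are orthonormal, so
$$
\lambda_k+\lambda_{k^\perp}=2\pi^2\sum_ln_l|l|^2=:\lambda>0 .
$$
If $(G,h)\ne0$, it follows that $\|A_kG\|+\|A_{k^\perp}G\|\ge c/|k|$ for some $c>0$ and all large $|k|$. Since $\sum_{k\in\mathbb Z^2_0}|k|^{-2}=\infty$, this contradicts $\sum_k\|A_kG\|^2<\infty$. ∎

## 5. Proof of Theorem B

Let $\chi\in C_c^\infty(E_N)$ be radial, with $0\le\chi\le1$. The operators $A_k^N$ and $B^N$ annihilate $\chi$. By (6), they are therefore skew-symmetric in $L^2(\chi\mu)$ on all smooth functions on $E_N$, whatever their growth.

Multiply (5) by $2\rho^N$, integrate against $\chi\,d\mu\,dt$, and let $\chi\uparrow1$. Monotone convergence gives
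$$
\|\rho_t^N\|^2+\sum_{k\in\Gamma_N}\int_0^t\|A_k^N\rho_s^N\|^2ds=\|\rho_0^N\|^2 . \tag{10}
$$
With this bound, the same cutoff and dominated convergence give
$$
(\rho_t^N,1)=(\rho_0^N,1),\qquad(A_k^N\rho_t^N,F)=-(\rho_t^N,A_k^NF)\quad\text{for a.e. }t, \tag{11}
$$
for $k\in\Gamma_N$ and every $F\in\mathcal C$ that is a function on $E_N$.

Set $g_k^N=A_k^N\rho^N$ for $k\in\Gamma_N$, and $g_k^N=0$ otherwise. By (10), every subsequence has a further subsequence along which $\rho^N\to\rho$ weakly-$*$ in $L^\infty(0,T;H)$ and $g^N\to g$ weakly in $L^2(0,T;\mathbf H)$. Moreover $\int_0^T\|g_t\|^2_{\mathbf H}\,dt\le\|\rho_0\|^2$.

Fix $k$ and $F$. By (3) and (11), the pair $(\rho^N,g^N)$ satisfies (2) for all large $N$, and hence so does $(\rho,g)$. Thus $\rho$ satisfies (i) and (ii) of Theorem A.

In particular, $\sum_k\|A_k\rho_t\|^2<\infty$ for a.e. $t$. By Theorem C, $\rho_t$ is constant for a.e. $t$. The first identity in (11) passes to the limit and shows that the constant is $\int\rho_0\,d\mu$. This does not depend on the subsequence, so the whole sequence converges. ∎

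**Remark.** For $\gamma>2$, the same argument shows that every limit point of a Galerkin approximation satisfies Theorem A, so it also recovers the particular solutions of [FL]. The derivation of (i) and (ii) did not use $\gamma=2$. Testing (5) with $\alpha\chi F$ and letting $\chi\uparrow1$ gives (4) for $\rho^N$ and the truncated operators. This identity passes to the limit because $B^NF\to BF$ in $H$ and $(\mathbf 1_{\Gamma_N}(k)A_k^NF)_k\to AF$ in $\mathbf H$. The latter convergence follows from (3) and dominated convergence, since the proof of Lemma 1(c) applies to $A_k^N$ uniformly in $N$.

## 6. Complement: norm convergence at every positive time

Both theorems of [FL] are now proved. The orthogonality relation (9) also gives a stronger form of the second one.

**Proposition D.** *Let $\gamma=2$, $\Gamma_N=\{|k|\le N/3\}$ and $\bar\rho=\int\rho_0\,d\mu$. Then $\|\rho_t^N-\bar\rho\|\to0$ for every $t\in(0,T]$.*

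*Proof.* Write (5) as $\partial_t\rho^N=L_N\rho^N$. Let $h$ be a nonconstant Hermite polynomial in the modes $|l|\le M$, and keep the notation of Section 4. The function $R_k$ involves only modes $|l|\le2|k|+M$. By (9), it is orthogonal to $R_j$ when $|j|>4|k|+2M$. Hence
$$
\Big\|\sum_{k\in\Gamma_N}\frac{R_k}{|k|^2}\Big\|^2\le C\sum_{k\in\Gamma_N}\frac1{|k|^2}\sum_{|k|\le|j|\le4|k|+2M}\frac1{|j|^2}=O(\log N).
$$
For $N\ge3M$ and $k\in\Gamma_N$ we have $2|k|+M\le N$, so $(A_k^N)^2h=A_k^2h$. Since $B^Nh$ is bounded in $H$, it follows that, for large $N$,
$$
\|L_Nh+\kappa_N(h)h\|=O(\sqrt{\log N}),\qquad
\kappa_N(h):=\frac12\sum_{k\in\Gamma_N}\frac{\lambda_k}{|k|^2}=\frac\lambda4\sum_{k\in\Gamma_N}\frac1{|k|^2}\ge c\log N .
$$

Let $P=\sum_hc_hh$ be a finite combination of nonconstant Hermite polynomials, and put
$$
w_t=\rho_t^N-\bar\rho-\sum_hc_he^{-\kappa_N(h)t}h .
$$
Then $\partial_tw=L_Nw+f$, where $f_t=\sum_hc_he^{-\kappa_N(h)t}\big(L_Nh+\kappa_N(h)h\big)$. The computation that gave (10) now gives
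$$
\|w_t\|\le\|w_0\|+\int_0^t\|f_s\|\,ds\le\|\rho_0^N-\bar\rho-P\|+O\big((\log N)^{-1/2}\big).
$$
For $t>0$ the exponentials tend to $0$, so $\limsup_N\|\rho_t^N-\bar\rho\|\le\|\rho_0-\bar\rho-P\|$. The right side can be made arbitrarily small by the choice of $P$. ∎
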